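\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ivol}{\operatorname{Ivol}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}
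\title[Boundedness of klt stable minimal models]{A SHORT PROOF OF THE BOUNDEDNESS OF KLT STABLE MINIMAL MODELS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Zhu proved that klt stable minimal models $(X,B),A$ of dimension $d$, with fixed Iitaka volume and coefficients in a real DCC set, are bounded once all the numbers $(K_X+B)^i\cdot A^{d-i}$ are bounded from above. We give a short proof, which uses only the two leading numbers. It is a single induction on hyperplane sections of the base, in which the Khovanskii--Teissier inequalities supply the volume bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, the ground field is algebraically closed and has characteristic zero.
\medskip

A class of varieties has to be bounded before it can have a moduli space of finite type. The required boundedness is known for canonically polarized pairs \cite{HMX18} and for polarized Calabi--Yau pairs \cite{Bir23}. To treat the Kodaira dimensions in between, Birkar \cite{Bir21,Bir22} equips a good minimal model with an effective divisor that is ample along the fibers of its Iitaka fibration.

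\begin{definition}[{\cite{Bir22,Zhu23}}]
A \emph{klt stable minimal model} $(X,B),A$ is given by
\begin{itemize}
\item a projective klt pair $(X,B)$ with $K_X+B\sim_\bR f^*L$, where $f\colon X\to Z$ is a contraction and $L$ is an ample $\bR$-divisor, and
\item an $\bR$-divisor $A\geq 0$ that is ample over $Z$.
\end{itemize}
Its \emph{Iitaka volume} is $\Ivol(K_X+B)=L^{\dim Z}$. We write $\cS_{klt}(d,\Phi,\leq u,v)$ for the set of models such that $\dim X=d$, the coefficients of $B$ and $A$ lie in $\Phi$, $\vol(A|_F)\leq u$ for a general fiber $F$ of $f$, and $\Ivol(K_X+B)=v$. A subset is a \emph{bounded family} if, for some $r$, each of its members has a very ample divisor $H$ with $H^d\leq r$ and $(K_X+B+A)\cdot H^{d-1}\leq r$.
\end{definition}

For rational DCC coefficients, Birkar proved boundedness, even for slc models, when the polynomial $(K_X+B+tA)^d$ is fixed and the fiber volumes lie in a finite set \cite[Theorem 1.12]{Bir22}. Hu, Liu and Shen have recently removed the condition on the fibers \cite[Corollary 1.3]{HLS26}. Related results on polarized log Calabi--Yau fibrations are in \cite{Jia22,JJZ25,Zhu26}.

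Real coefficients were treated by M.~Zhu. His main theorem \cite[Theorem 1.5]{Zhu23} says that, for a DCC set $\Phi\subset\bR^{\geq0}$, the members of $\cS_{klt}(d,\Phi,\leq u,v)$ with $(K_X+B)^i\cdot A^{d-i}\leq w$ for all $0\leq i\leq d$ form a bounded family. We give a simpler proof, which needs just one of these $d+1$ inequalities.

\begin{thm}\label{main}
Fix $d\in\bN$, positive real numbers $u,v,w$, and a DCC set $\Phi\subset\bR^{\geq0}$. Consider the models $(X,B),A\in\cS_{klt}(d,\Phi,\leq u,v)$ for which $s:=\dim Z$ is zero or
\begin{equation}\label{hyp}
(K_X+B)^{s-1}\cdot A^{d-s+1}\leq w.
\end{equation}
These models form a bounded family.
\end{thm}

Condition \eqref{hyp} cannot be dropped: when $s>0$ and $1\in\Phi$, one can add to $A$ the pullback of a general hypersurface of any degree. The fixed Iitaka volume is used through the next theorem. Its first part is \cite[Theorem 1.6]{Zhu23}, and its second part is obtained in \cite{Zhu23} by a different method. We prove both.

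\begin{thm}\label{base}
Fix $d,u,v,\Phi$ as above. There are $\epsilon,\delta>0$ such that every model $(X,B),A\in\cS_{klt}(d,\Phi,\leq u,v)$ has the following properties.
\begin{enumerate}
\item $(X,B)$ is $\epsilon$-lc.
\item $L\sim_\bR\sum a_iH_i$, with each $H_i$ very ample on $Z$ and each $a_i\geq\delta$.
\end{enumerate}
\end{thm}

\paragraph{\textbf{Sketch of proofs}}
Put $D=K_X+B$ and $n=d-s$. The problem is to find a fixed $\tau$ for which $A+\tau D$ is ample of bounded volume. Our framework is Birkar's \cite[Theorem 4.1]{Bir22}. One restricts to the preimage of a hyperplane section of $Z$, deduces by induction that $(X,B+\lambda A)$ is klt away from finitely many fibers, and applies the cone theorem. With real coefficients no hyperplane class need be proportional to $L$, so the bounds on the intersection numbers may be lost on restriction. Zhu gets around this with a notion of nefness in dimension $k$ over $Z$ and an induction that alternates between nefness and log canonicity.

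We observe that the direct induction works if one carries fewer bounds. The bound on $A^n\cdot D^s$ passes to every hyperplane section in $|H_i|$. The bound on
\[
A^{n+1}\cdot D^{s-1}=\sum a_i\,(A^{n+1}\cdot D^{s-2}\cdot f^*H_i)
\]
passes to at least one of them, by the pigeonhole principle. These two bounds are enough. Once $N=A+\tau D$ is ample, the sequence $N^{n+j}\cdot D^{s-j}$ is log concave, so its first two terms control its last term $N^d$.

The preparations are also shorter. Zhu's decomposition theorem and his bound on lc thresholds \cite[Theorems 2.16 and 5.1]{Zhu23} are both replaced by consequences of one elementary spreading-out argument, Lemma \ref{open}. For the thresholds we apply Birkar's theorem on polarized pairs to $X$ itself, and not only to the fibers. The effective adjunction formula is obtained in \cite[Section 3]{Zhu23} and in \cite{Bie26} by running minimal model programs that adjust the vertical part of $B$. We use only statements that ignore the vertical part, and run no minimal model program.

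No result of \cite{Zhu23} is used. The substantial theorems we quote are used there as well, with two exceptions: the Khovanskii--Teissier inequalities, and the Fujino--Mori bound on denominators in the form given by Floris.

\section{Preliminaries}

\subsection{Conventions}
For pairs and generalized pairs we follow \cite[Section 2]{Bir21}. For an $\bR$-divisor $G$, the notation $G\in\Phi$ (resp.\ $G\geq\delta$) means that its nonzero coefficients lie in $\Phi$ (resp.\ are at least $\delta$). On a point, the zero divisor is very ample and has volume $1$. \emph{Fixed} means depending only on the constants in the statement being proved.

We may and do work over $\bC$. Indeed, each model is defined over a countable algebraically closed subfield $k_0$, which embeds in $\bC$. The hypotheses and the $\epsilon$-lc property are invariant under extension of algebraically closed fields. Very ample divisors found over $\bC$, and linear relations among divisor classes, can be spread out and specialized to $k_0$.

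\subsection{Adjunction for fibrations}
By a \emph{klt-trivial fibration} $f\colon(X,B)\to Z$ we mean a contraction of normal projective varieties with $\dim Z>0$ and an $\bR$-divisor $B$ with $K_X+B\sim_\bR f^*L$ for an $\bR$-Cartier $L$, such that $B$ is effective and $(X,B)$ is klt over the generic point of $Z$. We denote the horizontal part of $B$ by $B^h$.

Let $P$ be a prime divisor on a birational model $\pi\colon Z'\to Z$. Choose a crepant model $(X',B')$ of $(X,B)$ with a morphism $f'\colon X'\to Z'$. Let $t_P$ be the largest $t$ for which $(X',B'+tf'^*P)$ is sub-lc over the generic point of $P$. Set
\[
B_{Z'}=\sum_P(1-t_P)P,\qquad M_{Z'}=\pi^*L-K_{Z'}-B_{Z'}.
\]
The divisors $M_{Z'}$ form the \emph{moduli b-divisor} $\bM$. Up to $\bR$-linear equivalence it depends only on $B^h$ \cite[Lemma 2.14]{HLX23}.

\begin{thm}[{\cite[Theorem 3.3]{HLX23}}]\label{HLX}
Fix $n\in\bN$ and a finite set $\Gamma\subset(0,1)$. There are $r_1,\dots,r_l>0$ and a finite set $\Gamma'\subset\bQ$ with the following property. Let $(X,B)\to Z$ be a klt-trivial fibration of relative dimension $n$ with $B^h\in\Gamma$. Then $\bM\sim_\bR\sum r_i\bM_i$, where $\bM_i$ is the moduli b-divisor of a klt-trivial fibration $(X,B_i)\to Z$ such that $B_i$ is a $\bQ$-divisor, $B_i^h\in\Gamma'$, and $\Supp B_i^h=\Supp B^h$.
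\end{thm}

Here is how to obtain this form from the reference. Regard $\Gamma$ as a vector. The reference gives a fixed ball around it, in the smallest rational affine subspace containing it, whose points are the horizontal coefficients of lc-trivial fibrations with affinely varying moduli part. Take the ball inside the positive orthant and halve its radius, so that the generic fibers are klt. Then write its center as a convex combination of rational points. The resulting $B_i$ may have irrational vertical coefficients. If so, apply a $\bQ$-linear retraction $\bR\to\bQ$ to all coefficients in a relation $K_X+B_i=f^*L_i+\sum b_j\Div(\varphi_j)$. This does not change $B_i^h$.

\begin{thm}[{\cite[Theorem 0.2]{Amb04}, \cite[Theorem 5.1]{Flo14}; cf.\ \cite{FM00}}]\label{FM}
For each $b\in\bN$ there is $p\in\bN$ with the following property. Let $(X,B)\to Z$ be a klt-trivial fibration with $B$ a $\bQ$-divisor and with general fiber $(F,B_F)$. Write $q(K_F+B_F)=\Div(\varphi)$ with $q\in\bN$ minimal. Suppose that the cyclic cover of $F$ given by $\varphi^{1/q}$ has a resolution whose middle Betti number is at most $b$. Then, up to $\bQ$-linear equivalence, $p\bM$ is represented by a nef Cartier divisor on a resolution of $Z$.
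\end{thm}

\subsection{Boundedness theorems}
A \emph{couple} $(Y,\Sigma)$ is a normal projective variety with a reduced divisor. A set of couples of dimension $d$ is \emph{bounded} if each has a very ample $H$ with $H^d$ and $\Sigma\cdot H^{d-1}$ uniformly bounded. Such couples are parametrized by finitely many algebraic families \cite[Lemma 2.20]{Bir19}.

\begin{thm}[{\cite[Theorem 6.2]{Bir23}}]\label{pol}
Fix $d\in\bN$ and $\epsilon,\delta,v>0$. Consider projective $\epsilon$-lc pairs $(X,B)$ of dimension $d$ with $K_X+B$ nef, together with effective ample $\bR$-divisors $N$, such that $B,N\geq\delta$ and $(K_X+B+N)^d\leq v$. Then the couples $(X,\Supp(B+N))$ are bounded.
\end{thm}

\begin{thm}[{\cite[Theorems 1.4 and 1.5]{Bir21}}]\label{gen}
Fix $s\in\bN$, $v>0$ and a DCC set $\Psi\subset\bR^{\geq0}$. Consider projective generalized klt pairs $(Z,B_Z+M_Z)$ of dimension $s$ such that
\begin{itemize}
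\item $B_Z\in\Psi$, and the nef part is $\sum\mu_iM_i'$ with $M_i'$ nef Cartier and $\mu_i\in\Psi$;
\item $L=K_Z+B_Z+M_Z$ is ample and $L^s=v$.
\end{itemize}
Then the generalized log discrepancies that are at most $1$ lie in a fixed finite set. Moreover, $Z$ has a very ample divisor $H$ with $H^s$ and $L\cdot H^{s-1}$ bounded from above.
\end{thm}

\subsection{Ample divisors in bounded families}\label{families}
Let $\cP$ be a bounded set of couples. Resolving generic fibers, making finite base changes and using Noetherian induction, we get finitely many families of the following kind.
\begin{itemize}
\item $\cW\xrightarrow{g}\cY\to T$ are projective morphisms, and $T$ is a smooth variety.
\item $(\cW,\sum\cE_j)$ is log smooth over $T$, the fibers $W_t$ and $E_{j,t}$ are irreducible, and whether $E_{j,t}$ is $g_t$-exceptional is independent of $t$.
\item Each $(Y,\Sigma)\in\cP$ occurs at a closed point $t$ of one of the families. This means that $Y=Y_t$, that $g_t$ is birational, and that $\bigcup E_{j,t}$ contains $g_t^{-1}(\Sigma)$ and the exceptional locus.
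\end{itemize}
For a real vector $c$ put $\cE(c)=\sum c_j\cE_j$ and $E_t(c)=\sum c_jE_{j,t}$. Below, $0$ and $t$ denote points at which members of $\cP$ occur.

\begin{lem}\label{open}
Suppose that $Y_0$ has rational singularities and that $E_0(c)=g_0^*G$ for an ample Cartier divisor $G$. Then there is $m\in\bN$ such that $E_t(mc)$ is the pullback of a very ample divisor on $Y_t$ for all $t$ in a Zariski neighborhood of $0$.
\end{lem}

\begin{proof}
Let $\cH$ be very ample on $\cY$ over $T$. Choose $m$, and then $m'$, so that $mG-\cH_0$ and $m'\cH_0-mG$ are base point free with vanishing $H^1$. Their pullbacks to $W_0$ have the same properties, as $Y_0$ has rational singularities. By cohomology and base change their sections extend, so
\[
\cE(mc)-g^*\cH\qquad\text{and}\qquad m'g^*\cH-\cE(mc)
\]
are base point free on $W_t$ for $t$ near $0$. Their sum comes from $Y_t$, so both have degree zero on the curves contracted by $g_t$. Since $Y_t$ is normal, the morphism defined by the first one factors through $Y_t$. Hence $E_t(mc)\sim g_t^*(\cH_t+R)$ with $R$ base point free, and $\cH_t+R$ is very ample.
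\end{proof}

We combine the lemma with two facts. First, every subset of $T$ is quasi-compact. Second, the $\bR$-Cartier divisors supported on a given reduced divisor form a vector space defined over $\bQ$, in which ampleness is an open condition.

\begin{lem}\label{decomp}
Let $\cP$ be a bounded set of couples with rational singularities, and let $I\subset\bR$ be finite. There is $\delta>0$ such that every ample $\bR$-divisor $L\in I$ with $(Y,\Supp L)\in\cP$ can be written as $\sum a_iH_i$, with $H_i$ very ample and $a_i\geq\delta$.
\end{lem}

\begin{proof}
As $I$ is finite, we may work in one family and assume that $L=L_t:=g_{t*}E_t(b)$ for a single vector $b$. Given a member $L_0$, write $L_0=\sum a_iG_i$ with $a_i>0$ and with $G_i$ ample Cartier and supported on $\Supp L_0$. Let $g_0^*G_i=E_0(c_i)$. By Lemma \ref{open}, after rescaling the $G_i$ and the $a_i$, the divisors $g_{t*}E_t(c_i)$ are very ample for $t$ near $0$. Comparing coefficients gives $L_t=\sum a_i\,g_{t*}E_t(c_i)$. Finitely many such neighborhoods cover all members, so only finitely many numbers $a_i$ are needed.
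\end{proof}

\begin{lem}\label{lct}
In Theorem \ref{pol} there is a fixed $\lambda>0$ such that $(X,B+\lambda N)$ is klt and $N^d\geq\lambda$.
\end{lem}

\begin{proof}
The couples $(X,\Supp(B+N))$ are bounded and have rational singularities. We may work in one family, and assume that the components of $N$ always correspond to the same indices $j$. Each member has an effective ample Cartier divisor with the same support as $N$. By Lemma \ref{open} and quasi-compactness, there is a fixed $m$ such that each member has a very ample $G\geq0$ with $\Supp G=\Supp N$ and with all coefficients of $g_t^*G$ at most $m$.

Then $G\leq\frac m\delta N$. Since $G$ and $N$ are ample and $N^d\leq v$, we get
\[
1\leq G^d\leq(m/\delta)^dN^d,\qquad N\cdot G^{d-1}\leq(m/\delta)^{d-1}v=:e.
\]
The first estimate bounds $N^d$ from below. The second shows that the coefficients of $N$ are at most $e$. So $N\leq eG$, and the coefficients of $g_t^*N$ are at most $em$. As $g_t$ is a log resolution of $(X,B+N)$ and $(X,B)$ is $\epsilon$-lc, the pair $(X,B+\lambda N)$ is klt whenever $\lambda<\epsilon/(em)$.
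\end{proof}

\section{The moduli part with real coefficients}
This section gives the case of the effective adjunction formula \cite[Theorem 3.3]{Zhu23} that we need. Passing from bounded fibers to bounded denominators through Betti numbers is the method of Fujino and Mori \cite{FM00}; compare \cite{HX15}.

\begin{prop}\label{moduli}
Fix $d,u,v,\Phi$ as in Theorem \ref{main}, and let $(X,B),A$ be a member of $\cS_{klt}(d,\Phi,\leq u,v)$.
\begin{enumerate}
\item The general fiber $(F,B_F)$ is $\epsilon_0$-lc for a fixed $\epsilon_0>0$.
\item If $\dim Z>0$, then up to $\bR$-linear equivalence $\bM$ is represented on a resolution $Z'\to Z$ by $\sum_{i=1}^l\mu_iM_i'$. Here the $M_i'$ are nef Cartier, $l$ is bounded, and the $\mu_i>0$ lie in a fixed finite set.
\end{enumerate}
\end{prop}

\begin{proof}
\begin{enumerate}[label=\textsl{Step} \arabic*., wide=13pt, itemsep=8pt]
\item If $F$ is a point, then $\bM\sim_\bR0$, so assume $\dim F>0$. The pair $(F,B_F)$ is klt with $K_F+B_F\sim_\bR0$ and $B_F\in\Phi$. Hence (1) holds by \cite[Lemma 2.48]{Bir19}, and the coefficients of $B^h$ lie in a fixed finite set by the global ACC \cite[Theorem 1.5]{HMX14}. Theorem \ref{pol}, with $N=A|_F$, shows that $(F,\Supp B_F)$ is bounded.

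Write $\bM\sim_\bR\sum r_i\bM_i$ as in Theorem \ref{HLX}. It suffices to show that Theorem \ref{FM} applies to each $(X,B_i)\to Z$ with a fixed $b$, for then we can take $\mu_i=r_i/p$.

\item The klt Calabi--Yau pairs $(F,B_i|_F)$ are log bounded, with coefficients in a fixed finite set of rational numbers. For such pairs the least $q$ with $q(K_F+B_i|_F)\sim0$ is bounded \cite[Lemma 7.2]{Bir21}. So we may work in one family as in \S\ref{families}, with $q$ and the coefficients of $B_i|_F$ constant.

Write the pullback of $K_F+B_i|_F$ as $K_{W_t}+E_t(c)$. The vector $c$ is the same for all members, because numerical triviality is constant in a smooth family and a numerically trivial exceptional divisor is zero. By the seesaw theorem, the line bundle $\cO(q(K_{\cW/T}+\cE(c)))$ is fiberwise trivial exactly over a closed subset of $T$, and is trivial locally over that subset. Taking $q$-th roots of finitely many local trivializations puts the cyclic covers into finitely many algebraic families. Resolving these over a stratification of the base gives the bound $b$.\qedhere
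\end{enumerate}
\end{proof}

\section{Singularities and bases of klt stable minimal models}
In the proof below, Steps 1 and 2 are the argument of \cite[Lemma 8.2]{Bir21} and \cite[Section 4]{Zhu23}. Step 3 takes the place of \cite[Theorem 2.16]{Zhu23}.

\begin{proof}[Proof of Theorem \ref{base}]
\begin{enumerate}[label=\textsl{Step} \arabic*., wide=13pt, itemsep=8pt]
\item By Proposition \ref{moduli}(1) we may assume $s=\dim Z>0$. Choose $L$ in its $\bR$-linear equivalence class so that $\bM$ is represented by $\sum\mu_iM_i'$ on a resolution $\pi\colon Z'\to Z$, as in Proposition \ref{moduli}(2). Then $(Z,B_Z+M_Z)$ is a generalized pair whose generalized log discrepancies are the numbers $t_P>0$. The coefficients of $B_Z$ lie in a fixed DCC set, by the ACC for lc thresholds \cite[Theorem 1.1]{HMX14}.

Thus Theorem \ref{gen} applies. We have $t_P\geq\epsilon$ for all $P$ and a fixed $\epsilon\in(0,\epsilon_0]$, and the coefficients of $B_Z$ lie in a fixed finite set. There is also a very ample $H\geq0$ with $\deg H$ and $\deg L$ bounded, where $\deg$ denotes intersection with $H^{s-1}$.

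\item Let $E$ be a prime divisor over $X$. If $E$ dominates $Z$, then $a(E,X,B)\geq\epsilon_0$ by restriction to a general fiber. Otherwise, on suitable models $f'\colon X'\to Z''$, the divisor $E$ maps onto a prime divisor $P$. Then
\[
a(E,X,B)\geq t_P\mult_Ef'^*P\geq\epsilon.
\]
This proves (1).

\item Put $M_0'=0$ and $M_i=\pi_*M_i'$. By Kawamata--Viehweg vanishing, the function $h^0(K_{Z'}+M_i'+j\pi^*H)$ of the integer $j\geq1$ is a polynomial of degree $s$. So it is nonzero for some $j\leq s+1$, and there are effective integral divisors
\[
G_i\sim K_Z+M_i+(s+1)H\qquad(0\leq i\leq l).
\]
In the equality
\[
\deg G_0+\deg B_Z+\sum_{i\geq1}\mu_i\deg M_i=\deg L+(s+1)\deg H,
\]
every term on the left is nonnegative and the right side is bounded. Hence $B_Z$, the $M_i$ and the $G_i$ have bounded degree. It follows that
\[
L':=G_0-(s+1)H+B_Z+\sum_{i\geq1}\mu_i(G_i-G_0)\ \sim_\bR\ L
\]
has coefficients in a fixed finite set, and that $(Z,\Supp L')$ is bounded.

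Finally, $Z$ has rational singularities: replacing the nef and big divisor $M_{Z'}+\pi^*H$ by a suitable $\bR$-linearly equivalent effective divisor produces a klt boundary on $Z$. Lemma \ref{decomp}, applied to $L'$, now gives (2).\qedhere
\end{enumerate}
\end{proof}

\section{Boundedness from two intersection numbers}

\subsection{Induction on the base}
We use two standard results.

The first is the cone theorem for a projective pair $(X,\Delta)$ of dimension $d$ with arbitrary singularities \cite[Theorem 1.1]{Fuj11}. It says that $\overline{NE}(X)$ is generated by its $(K_X+\Delta)$-nonnegative part, the image of the closed cone of curves of the non-lc locus, and curves $C$ with $0<-(K_X+\Delta)\cdot C\leq2d$.

The second is the Khovanskii--Teissier theorem \cite[Example 1.6.4]{Laz04}. It says that, for nef $\bR$-divisors $N$ and $D$ on $X$, the sequence $N^i\cdot D^{d-i}$ is log concave.

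\begin{thm}\label{induction}
Fix an integer $d\geq0$ and $\epsilon,\delta,r>0$. Let $f\colon X\to Z$ be a contraction of normal projective varieties with $\dim X=d$, and put $s=\dim Z$ and $n=d-s$. Suppose that
\begin{enumerate}[label={\rm(\alph*)}]
\item $(X,B)$ is $\epsilon$-lc, $A$ is effective and ample over $Z$, and $A,B\geq\delta$;
\item $D=\sum a_iD_i$ is a nonempty sum, where $a_i\geq\delta$ and $D_i=f^*H_i$ with $H_i$ very ample on $Z$;
\item $K_X+B$ and $rD-(K_X+B)$ are nef;
\item $A^n\cdot D^s\leq r$ and, if $s\geq1$, also $A^{n+1}\cdot D^{s-1}\leq r$.
\end{enumerate}
Then the couples $(X,\Supp(B+A))$ are bounded, and $(X,B+\lambda A)$ is klt for a fixed $\lambda>0$.
\end{thm}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. If $s=0$, then $K_X+B\equiv0$, and we apply Theorem \ref{pol} and Lemma \ref{lct} with $N=A$. So let $s\geq1$. We may take the $H_i$ effective. Note that $\delta^{-1}D-D_i$ is nef for every $i$.

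\begin{enumerate}[label=\textsl{Step} \arabic*., wide=13pt, itemsep=8pt]
\item We find a fixed $\lambda_1>0$ such that $(X,B+\lambda_1A)$ is klt outside finitely many fibers.

The numbers $A^n\cdot D^{s-1}\cdot D_i$ are positive, so by (d) each is at most $r/\delta$. If $s\geq2$, then (d) also gives $\sum a_i\,(A^{n+1}\cdot D^{s-2}\cdot D_i)\leq r$. Hence, after renumbering,
\[
A^{n+1}\cdot D^{s-2}\cdot D_1\leq r/\delta.
\]
Let $T\in|H_1|$ be general if $s\geq2$, and let $T$ be a general point if $s=1$. Put $S=f^{-1}(T)$. By Bertini's theorem, $S\to T$ is a contraction of normal varieties and $(S,B|_S),A|_S$ satisfies (a). Moreover
\[
K_S+B|_S\sim_\bR(K_X+B+D_1)|_S.
\]
Thus (b), (c) and (d) hold for $D|_S$, with $r$ replaced by $\max\{r+1/\delta,\,r/\delta\}$. By induction, $(S,B|_S+\lambda_1A|_S)$ is klt for a fixed $\lambda_1>0$.

Take a log resolution of $(X,B+A)$, chosen before $T$. On it the preimage of $S$ is smooth and transversal to the crepant boundary of $(X,B+\lambda_1A)$. It therefore meets no component with coefficient at least $1$. So the image in $Z$ of the non-klt locus is disjoint from the ample divisor $T$, and must be finite.

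\item We find a fixed $\tau\geq1$ such that $N:=A+\tau D$ is ample.

The divisor $K_X+B+\lambda_1A$ is positive on all curves contracted by $f$, in particular on all curves in the non-lc locus. Every other curve $C$ has $D_1\cdot C\geq1$. By the cone theorem,
\[
K_X+B+\lambda_1A+2dD_1
\]
is nef. Adding the nef divisors $rD-(K_X+B)$ and $2d(\delta^{-1}D-D_1)$ shows that $A+\tau_0D$ is nef, where $\tau_0=(r+2d/\delta)/\lambda_1$. Since $A+tD$ is ample for $t\gg0$, it is ample for every $t>\tau_0$. Take $\tau=\tau_0+1$.

\item We bound $(K_X+B+N)^d$ from above.

For $0\leq j\leq s$ put $x_j=(N+rD)^{n+j}\cdot D^{s-j}$, a positive number. As $D^{s+1}\equiv0$, we have
\[
x_0=A^n\cdot D^s,\qquad x_1=A^{n+1}\cdot D^{s-1}+(n+1)(\tau+r)\,x_0.
\]
So $x_1$ is bounded from above, by (d).

For a general fiber $F$ we have $r\geq x_0\geq\delta^s\vol(A|_F)$, and $K_F+B|_F\equiv0$ by (c). If $n>0$, Lemma \ref{lct} therefore applies to $(F,B|_F)$ and $A|_F$, and gives a fixed positive lower bound for $\vol(A|_F)$. If $n=0$, this volume is $1$. In both cases $x_0$ has a fixed positive lower bound.

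By the Khovanskii--Teissier inequalities, the ratios $x_{j+1}/x_j$ do not increase with $j$. Together with (c), this gives the required bound
\[
(K_X+B+N)^d\leq(N+rD)^d=x_s\leq\frac{x_1^{\,s}}{x_0^{\,s-1}}.
\]

\item The divisor $N$ is effective and ample, and $N\geq\delta$. By Step 3, Theorem \ref{pol} and Lemma \ref{lct} apply to $(X,B)$ and $N$. Since $A\leq N$, both assertions follow.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
By Theorem \ref{base}, conditions (a) and (b) of Theorem \ref{induction} hold for fixed $\epsilon,\delta$ and some $D\sim_\bR K_X+B$. Here we decrease $\delta$, if necessary, so that it is at most every positive element of the DCC set $\Phi$. Since
\[
A^{d-s}\cdot D^s=\vol(A|_F)\,L^s\leq uv,
\]
conditions (c) and (d) hold with $r=\max\{1,uv,w\}$, by \eqref{hyp}.

By Theorem \ref{induction}, there is a very ample divisor $H$ on $X$ for which $H^d$ and $\Supp(B+A)\cdot H^{d-1}$ are bounded. The coefficients of $B+A$ are at most $1+1/\lambda$, because $(X,B+\lambda A)$ is klt. Finally, $K_X\cdot H^{d-1}$ is bounded from above by adjunction to a general curve section, which is smooth of bounded degree and hence of bounded genus. Therefore $(K_X+B+A)\cdot H^{d-1}$ is bounded from above.
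\end{proof}

\begin{thebibliography}{HMX18}

\bibitem[Amb04]{Amb04}
F.~Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. \textbf{67} (2004), no.~2, 229--255.

\bibitem[Bie26]{Bie26}
P.~Bie, \emph{On the DCC property of Iitaka volume with real coefficients and generalised pairs}, arXiv:2605.13881 (2026).

\bibitem[Bir19]{Bir19}
C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. (2) \textbf{190} (2019), no.~2, 345--463.

\bibitem[Bir21]{Bir21}
C.~Birkar, \emph{Boundedness and volume of generalised pairs}, arXiv:2103.14935 (2021). Numbering as cited in \cite{Zhu23}; Theorems 1.4 and 1.5 are Theorems 1.3 and 1.4 of the revised version.

\bibitem[Bir22]{Bir22}
C.~Birkar, \emph{Moduli of algebraic varieties}, arXiv:2211.11237 (2022).

\bibitem[Bir23]{Bir23}
C.~Birkar, \emph{Geometry of polarised varieties}, Publ. Math. IH\'ES \textbf{137} (2023), 47--105.

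\bibitem[Flo14]{Flo14}
E.~Floris, \emph{Inductive approach to effective b-semiampleness}, Int. Math. Res. Not. (2014), no.~6, 1465--1492. Numbering as in arXiv:1206.6966.

\bibitem[FM00]{FM00}
O.~Fujino and S.~Mori, \emph{A canonical bundle formula}, J. Differential Geom. \textbf{56} (2000), no.~1, 167--188.

\bibitem[Fuj11]{Fuj11}
O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), no.~3, 727--789.

\bibitem[HLS26]{HLS26}
Z.~Hu, K.~Liu, and Y.~Shen, \emph{Uniform indices and effective Iitaka fibrations}, arXiv:2612.25064 (2026).

\bibitem[HLX23]{HLX23}
J.~Han, J.~Liu, and Q.~Xue, \emph{On the equivalence between the effective adjunction conjectures of Prokhorov--Shokurov and of Li}, Algebra Number Theory. Numbering as in arXiv:2312.15397 (2023).

\bibitem[HMX14]{HMX14}
C.~D. Hacon, J.~M\textsuperscript{c}Kernan, and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014), no.~2, 523--571.

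\bibitem[HMX18]{HMX18}
C.~D. Hacon, J.~M\textsuperscript{c}Kernan, and C.~Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. \textbf{20} (2018), no.~4, 865--901.

\bibitem[HX15]{HX15}
C.~D. Hacon and C.~Xu, \emph{Boundedness of log Calabi--Yau pairs of Fano type}, Math. Res. Lett. \textbf{22} (2015), no.~6, 1699--1716.

\bibitem[Jia22]{Jia22}
J.~Jiao, \emph{Boundedness of polarized log Calabi--Yau fibrations}, arXiv:2202.07238 (2022).

\bibitem[JJZ25]{JJZ25}
X.~Jiang, J.~Jiao, and M.~Zhu, \emph{Boundedness of polarized log Calabi--Yau fibrations with bounded bases}, arXiv:2504.05243 (2025).

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, Berlin, 2004.

\bibitem[Zhu23]{Zhu23}
M.~Zhu, \emph{Boundedness of stable minimal models with klt singularities}, arXiv:2311.12665 (2023).

\bibitem[ZhuH26]{Zhu26}
H.~Zhu, \emph{Boundedness of polarized log Calabi--Yau fibrations}, arXiv:2610.13178 (2026).

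\end{thebibliography}
\end{document}
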